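# A sharp threshold for the transverse invariant in Khovanov homology under twisting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hubbard and Lee proved that Plamenevskaya's invariant ψ is nonzero for 3-braids with fractional Dehn twist coefficient greater than one. We extend their theorem to n-braids and find the exact limit of the extension. If p ≤ (n+1)/2, then 2n−3 positive half twists keep ψ nonzero against any number of negative crossings confined to blocks of at most p strands. If p > (n+1)/2, then explicitly many negative twists on p strands kill ψ for every n-braid. In particular, for each n ≥ 4 there are n-braids with arbitrarily large twist coefficient and ψ = 0. We also find such braids for which ψ vanishes on every transverse representative of the closure. This answers two questions of Hubbard and Lee.

## 1. Introduction

For a braid $\beta\in B_n$, let $sl(\beta)=\mathrm{writhe}(\beta)-n$, let $\tau(\beta)$ be the fractional Dehn twist coefficient, and let $\psi(\beta)\in Kh^{0,sl(\beta)}(\hat\beta)$ be Plamenevskaya's transverse invariant [P1]. Write $\Delta_n$ for the positive half twist. For $p<n$, $\Delta_p\in B_n$ is the half twist on $p$ consecutive strands, the first $p$ unless stated otherwise.

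### Previous results

Plamenevskaya [P2] proved that the transverse invariant $\hat\theta$ in knot Floer homology is nonzero whenever $\tau>1$, for any $n$. For $\psi$, Hubbard and Lee proved the following.

* [HL, Theorem 3] If $\beta\in B_3$ and $\tau(\beta)>1$, then $\psi(\beta)\ne0$.
* [HL, Theorem 4] For $2\le p<n$, whether $\psi(\beta\Delta_p^{-2k})$ vanishes is independent of $k$ for large $k$. The theorem does not say which alternative holds.

Martin [Mar] gives the complete list of 3-braids with $\psi\neq0$. For any $n$, it is known that $\psi\ne0$ for quasipositive braids [P1], and for knots on which Rasmussen's bound for $sl$ is sharp [BP]. Hubbard and Lee also computed some families of 4-braids with one full twist. They left two questions, which to my knowledge have remained open.

1. Does sufficiently large $\tau$ force $\psi\neq0$? In particular, is $\psi(\Delta_4^{2m}(\sigma_2\sigma_3)^{-k})\ne0$ for all $k$ once $m$ is large? [HL, §1]
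2. If $\psi=0$ for all braid representatives of a link, do they all have $\tau\le1$? [HL, end of §6]

### New results

A braid word has *negative width at most $p$* if there is no $i$ such that all of $\sigma_i^{-1},\dots,\sigma_{i+p-1}^{-1}$ occur in it. Equivalently, its negative letters lie in a standard subgroup $B_{a_1}\times\dots\times B_{a_r}$ with all $a_s\le p$. Neither its length nor its positive letters are restricted.

**Theorem A.** *Let $2\le p\le (n+1)/2$, and let $M$ be an integer with*
$$M>\frac{2(n-2)(p-1)}{n-p};$$
*for example, any $M\ge 2n-3$. Then $\psi(\Delta_n^M\gamma)\neq0$, over $\mathbb Z$ and over every field, for every $n$-braid word $\gamma$ of negative width at most $p$.*

The case $(n,p,M)=(3,2,3)$ contains [HL, Theorem 3]; see §6. The range of $p$ is optimal:

**Theorem B.** *Let $(n+1)/2<p<n$, and let $\Delta_p$ be the half twist on any $p$ consecutive strands. Let $\beta$ be any $n$-braid word, with $n_+$ positive letters. If $K(p-1)>n_+$, then $\psi(\beta\Delta_p^{-K})=0$ over $\mathbb Z$, and hence over every ring.*

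Thus the stable value in [HL, Theorem 4] is always zero in this range. Question 1 has a negative answer:

**Corollary C.**

1. *For $2\le p<n$, there is a $\beta\in B_n$ with $\psi(\beta\Delta_p^{-K})\ne0$ for all $K$ if and only if $2p\le n+1$.*
2. *For every $n\ge4$ and $m\ge1$, some $n$-braid closing to a knot has $\tau\ge m$ and $\psi=0$.*
3. *$\psi(\Delta_4^{2m}(\sigma_2\sigma_3)^{-k})=0$ whenever $m\geq 1$ and $k\ge9m$.*

So does Question 2:

**Theorem D.** *Let $m\ge1$, $n\ge4m$ and $k\ge mn$. The braid $\Delta_n^{2m}\Delta_{n-1}^{-2k}$ has $\tau=m$, and $\psi=0$ for every braid representative of its oriented closure.*

All these statements also hold for the reduced invariant $\psi'$ over $\mathbb Z/2$. Indeed, the inclusion of the reduced complex sends $\psi'$ to $\psi$, and it is injective on mod 2 homology [Sh].

The bound on $M$ in Theorem A is optimal for $n=3$, since $\psi(\Delta_3^2\sigma_2^{-5})=0$ [HL, §5]. I do not claim that it is optimal for larger $n$.

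### Methods

Theorems A and D are grading estimates, obtained by pulling turnbacks through twists as in [St, Ro, Wi, HL]. The lemmas of §3 are elementary Temperley–Lieb analogues of results on Rouquier complexes in [EW, EH].

Theorem B uses Hogancamp's periodicity maps on categorified Jones–Wenzl projectors [Ho]. If $\psi$ survived, then one of these maps would be nilpotent (up to a scalar), and a pole of the Jones–Wenzl idempotent rules this out. The threshold was suggested by the conjectural model of [GOR], which is not used in the proofs.

## 2. Conventions

Let $\mathcal T_n$ be Bar-Natan's additive category of crossingless $(n,n)$-tangles and degree-preserving dotted cobordisms over $\mathbb Z$, in which two dots on a component give zero [BN1]. A closed circle is isomorphic to $q\emptyset\oplus q^{-1}\emptyset$ [BN2]. So every object is a finite sum of objects $q^jD$, where $D$ is a *diagram*, meaning a crossingless tangle without circles.

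Let $c(D)$ be the number of *cups* of $D$, that is, arcs with both ends on top. It equals the number of caps, and it vanishes only for the identity diagram $1$. We write $XY$ for $X$ stacked on $Y$, and $X\sqcup Y$ for horizontal juxtaposition. The elementary cup at positions $i,i+1$ is $\cup_i$, and $e_i=\cup_i\cap_i$.

Let $t$ be the upward homological shift, and put $z=tq$. Define
$$[\sigma_i]=(1\to z\,e_i),\qquad [\sigma_i^{-1}]=(z^{-1}e_i\to 1),$$
with saddle differentials and with $1$ in degree zero. For a word $\beta$, let $[\beta]$ be the product of these complexes. Its homotopy type depends only on the braid.

For a complex $X$, let $C(X)$ be the result of taking the braid closure and applying Khovanov's TQFT. Each circle contributes generators $v_\pm$ of quantum degree $\pm1$. Write $H^{i,j}(X)$ for the homology. Then
$$H^{i,j}([\beta])=Kh^{i,\,j+\mathrm{writhe}(\beta)}(\hat\beta),$$
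and $\psi(\beta)\in H^{0,-n}([\beta])$ is the class of $v_-^{\otimes n}$ on the identity resolution.

The vanishing of $\psi$ depends only on the conjugacy class of the braid [P1]. The inclusion $1\to[\sigma_i^{-1}]$ gives Plamenevskaya's monotonicity property:

**(Mon)** If $\psi(\beta)=0$, then $\psi$ remains zero after inserting negative letters or deleting positive ones.

We use two more elementary facts.

**(Circ)** The closure of a diagram $D$ has at most $n-c(D)$ circles.

This holds because every circle contains one of the $n-c(D)$ arcs of $D$ that meet the top.

**(Deg)** Let $\beta$ be a positive word containing every generator. Then $H^{0}([\beta^{-1}])$ lies in quantum degrees $n-2$ and $n$. Over a field, $H^0([\beta])$ lies in degrees $-n$ and $2-n$.

Indeed, $H^0([\beta^{-1}])=\mathbb Z[x_1,\dots,x_n]/(x_i^2,\;x_i+x_{i+1})$, where $1$ has degree $n$ and each $x_i$ lowers degree by 2. The second statement is dual to the first.

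A *term* is a shifted diagram $z^iq^dD$, that is, $q^{i+d}D$ placed in homological degree $i$. A complex is *built from* a set $S$ of terms if it is homotopy equivalent to a bounded complex whose objects are sums of members of $S$. Suppose that $X$ is built from $S$. Filtering by homological degree and using homotopy invariance of cones gives two principles.

* If $Ys$ is built from $S'$ for all $s\in S$, then so is $YX$.
* If $H^{i,j}(Ys)=0$ for all $s\in S$, then $H^{i,j}(YX)=0$.

The same statements hold for multiplication on the right.

## 3. The half twist

In our normalization, the first two Reidemeister moves read
$$[\sigma_i]\cup_i\simeq zq\,\cup_i,\qquad [\sigma_i\sigma_{i+1}]\cup_i\simeq z\,\cup_{i+1},\qquad[\sigma_{i+1}\sigma_i]\cup_{i+1}\simeq z\,\cup_i. \tag{1}$$
The same formulas hold with each $\sigma$, $z$ and $q$ replaced by its inverse.

**Lemma 1.** *$[\Delta_n]$ is built from terms $z^iD$ with $c(D)\le i\le(n-1)c(D)$.*

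*Proof.* This is trivial for $n\le1$. We induct using $\Delta_n=(\sigma_1\cdots\sigma_{n-1})(\Delta_{n-1}\sqcup1)$.

Take a term $z^iD$ of $[\Delta_{n-1}]$ with $J=c(D)$, so that $J\le i\le(n-2)J$. Factor $D=EE'$, where $E$ is a product of $J$ elementary cups and $E'$ is a product of $J$ elementary caps. For $a\le n-2$, (1) gives
$$[\sigma_1\cdots\sigma_{n-1}]\cup_a\simeq z\,\cup_{a+1}[\sigma_1\cdots\sigma_{n-3}].$$
Applying this $J$ times,
$$[\sigma_1\cdots\sigma_{n-1}](z^iD\sqcup1)\simeq z^{i+J}(1\sqcup E)\,[\sigma_1\cdots\sigma_{n-2J-1}]\,(E'\sqcup1).$$

The middle factor has terms $z^re_{b_1}\cdots e_{b_r}$ with $b_1<\dots<b_r$. Such a product has no circles. If it has $\ell$ cups, then $\ell\le r\le(n-1)\ell$, because $r\le n-1$ and $\ell=0$ only when $r=0$.

Composing with cups above and caps below creates no circles. We therefore obtain terms $z^{i+J+r}D'$ with $c(D')=J+\ell$, and
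$$J+\ell\le i+J+r\le(n-1)(J+\ell).\qquad\square$$

**Lemma 2.** *Let $D$ be a diagram on $n$ strands with $c(D)=J$. Then $[\Delta_n^{\pm1}]D$ is built from terms $z^{\pm i}q^{\pm J}D'$, where $J'=c(D')\ge J$ and*
$$J(n-J)+J'-J\;\le\; i\;\le\;(n-1)J'.$$
*The same holds for $D[\Delta_n^{\pm1}]$.*

*Proof.* We have $\Delta_n=\Delta'\sigma_a$, where $\Delta'$ is obtained from $\Delta_{n-1}$ by doubling the strand that starts at bottom position $a$. Pulling $\cup_a$ through $\Delta_n$ thus uses the first move in (1) once, and the other two moves $n-2$ times in total. Hence
$$[\Delta_n]\cup_a\simeq z^{n-1}q\,\cup_{n-a}[\Delta_{n-2}].$$

Factor $D=EE'$ as before. Since $(n-1)+(n-3)+\dots+(n-2J+1)=J(n-J)$, we get
$$[\Delta_n]D\simeq z^{J(n-J)}q^J\,E''[\Delta_{n-2J}]E',$$
where $E''$ is a product of $J$ cups. By Lemma 1, this is built from terms $z^iq^JD'$ with
$$J'-J\le i-J(n-J)\le(n-1)(J'-J).$$
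As $J(n-J)\le(n-1)J$, the stated bounds follow.

The proof for $\Delta_n^{-1}$ is the mirror image. Turning all diagrams upside down gives the last statement. $\square$

On $p$ strands we have $J(p-J)\ge p-1$ for $1\le J\le p/2$. Iterating Lemma 2 therefore gives:

**Lemma 3.** *If $D\ne1$ is a diagram on $p$ strands, then $[\Delta_p^{-K}]D$ and $D[\Delta_p^{-K}]$ are built from terms of homological degree at most $-K(p-1)$.* $\square$

## 4. Proof of Theorem A

The next lemma is a variant of the criterion of [BP], and uses the arguments of Lee [Le] and Rasmussen [Ra]. We include a proof valid for links over any field.

**Lemma 4.** *Let $\beta\in B_n$ and let $\mathbb F$ be a field. If $H^{0,j}([\beta];\mathbb F)=0$ for all $j\ge4-n$, then $\psi(\beta)\ne0$ over $\mathbb F$.*

*Proof.* Let $C_h$ be the deformed Khovanov complex defined by the Frobenius algebra $\mathbb F[h][x]/(x^2-hx)$. Here $1=v_+$, $x=v_-$ and $\deg h=-2$. The coproduct satisfies
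$$x\mapsto x\otimes x,\qquad x-h\mapsto(x-h)\otimes(x-h).$$
Since $C_h/hC_h=C([\beta];\mathbb F)$, there are exact sequences
$$H^{0,j+2}(C_h)\xrightarrow{h}H^{0,j}(C_h)\to H^{0,j}([\beta];\mathbb F).$$
The complex $C_h$ vanishes in large quantum degree. By descending induction, $H^{0,j}(C_h)=0$ for $j\ge4-n$.

Label the $n$ nested circles of the identity resolution alternately by $x$ and $x-h$. The two ways of doing so give cycles $a$ and $b$ of degree $-n$, both reducing to $v_-^{\otimes n}$ modulo $h$.

Their classes are linearly independent. To see this, invert $h$ and use the basis $\{x,x-h\}$. Every edge entering the identity resolution is a split, so it gives equal labels to two adjacent circles. Hence every boundary has zero coefficient on $a$ and on $b$.

The algebra involution $\theta(x)=h-x$ anticommutes with the coproduct. On a resolution with $k$ circles in homological degree $i$, put
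$$I=(-1)^{(i+k-n)/2}\,\theta^{\otimes k}.$$
Merges preserve $i+k$ and splits increase it by 2, so $I$ is a chain map. It satisfies $Ia=\pm b$. Modulo $h$, it acts in quantum degree $j$ as the scalar $(-1)^{(j-n)/2}$.

Suppose $\psi(\beta)=0$. Then $[a]=h[a']$ for a cycle $a'$ of degree $2-n$. For a suitable sign, $a'\pm Ia'=ha''$, where $a''$ is a cycle of degree $4-n$. Since $[a'']=0$, we obtain $[a]=\pm[b]$, a contradiction. $\square$

*Proof of Theorem A.* It suffices to work over a field. Choose $B_{a_1}\times\dots\times B_{a_r}$ containing the negative letters of $\gamma$, with all $a_s\le p$. Every positive word divides a power of the half twist. So by deleting positive letters and inserting negative ones, we can turn $\gamma$ into
$$\nu=\Delta_{a_1}^{-K}\sqcup\dots\sqcup\Delta_{a_r}^{-K}$$
for some $K$. By (Mon) and Lemma 4, it is enough to prove
$$H^{0,j}([\Delta_n^M][\nu])=0\quad\text{for } j\ge4-n. \tag{2}$$

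Define the *weight* of a term by
$$\lambda(z^iq^dD)=d-c(D)-\frac{i}{p-1}.$$
It is additive under $\sqcup$. By Lemma 2, multiplying a term on $a\le p$ strands by $[\Delta_a^{-1}]$ changes its weight by at most
$$-J-(J'-J)+\frac{(a-1)J'}{p-1}\le0.$$
Also, $J'=0$ forces $J=i=0$. Hence $[\nu]$ is built from the unshifted term $1$ and from terms $s$ with $c\ge1$ and $\lambda\le0$.

For the term $1$, (Deg) gives $H^{0,j}([\Delta_n^M])=0$ for $j\ge4-n$.

Now consider a term with $J\ge1$ cups. The hypothesis $2p\le n+1$ gives $J\le\lfloor n/2\rfloor\le n-p$. By Lemma 2, multiplying the term by $[\Delta_n]$ does not decrease the number of cups, and changes the weight by at most
$$J-\frac{J(n-J)}{p-1}=-\frac{J(n-p+1-J)}{p-1}\le-\frac{n-p}{p-1}.$$
So for $s$ as above, $[\Delta_n^M]s$ is built from terms of weight at most
$$-\frac{M(n-p)}{p-1}<4-2n.$$
Such a term in homological degree zero is $q^dD$ with $d-c(D)<4-2n$. By (Circ), its closure lies in quantum degrees at most $d+n-c(D)<4-n$. This proves (2). $\square$

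## 5. Proof of Theorem B

### 5.1. Projectors

Call a complex $T$ over $\mathcal T_k$ *unital* if $T^i=0$ for $i>0$, $T^0=1$, and each $T^i$ with $i<0$ is a finite sum of shifted diagrams other than $1$. Let $\eta:1\to T$ be the inclusion. The complex of any negative word is unital. For $k\le n$, we regard complexes over $\mathcal T_k$ as complexes over $\mathcal T_n$ by adding vertical strands.

We use two published results. The variable $q$ of [Ho] is our $q^{-1}$.

**(P1)** (Cooper–Krushkal [CK], Rozansky [Ro].) For each $k\ge2$ there is a unital complex $P_k$ over $\mathcal T_k$ with $DP_k\simeq0\simeq P_kD$ for every diagram $D\ne1$. For each $j$, it has only finitely many summands with quantum shift at least $j$. Its Euler characteristic is the Jones–Wenzl idempotent $JW_k$, with coefficients expanded in $\mathbb Z((q^{-1}))$.

**(P2)** (Hogancamp [Ho, §1.1].) There are chain maps $U_k:t^{2-2k}q^{-2k}P_k\to P_k$ with the following property. If $Q_k=\mathrm{Cone}(U_k)$ is placed on the first $k$ strands, then $Q_2Q_3\cdots Q_n$ is homotopy equivalent to a bounded complex.

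We also use two classical identities. First, $JW_k\,JW_n=JW_n$ for $k\le n$. Second, closing the last strand of $JW_k$ gives $\frac{[k+1]_q}{[k]_q}JW_{k-1}$, where $[k]_q=(q^k-q^{-k})/(q-q^{-1})$.

### 5.2. Two consequences of neck cutting

By neck cutting, the cobordisms $D\to D'$ of all degrees have the following standard basis. Take one disc for each circle obtained by gluing $D$ to $D'$, and put at most one dot on each disc. A basis element with $k$ discs and $s$ dots is a morphism $q^jD\to q^{j+n-k+2s}D'$.

*The multiplicity functor.* We have $k\le n$, with equality only if $D=D'$. So morphisms never lower the quantum shift, and those that preserve it are integer multiples of identities. Hence there is an additive functor $\Phi$ from $\mathcal T_n$ to free abelian groups graded by pairs $(j,D)$. It sends $q^jD$ to $\mathbb Z$ in degree $(j,D)$, and it kills all morphisms that raise the shift. The graded Euler characteristic of $\Phi(X)$ is the Euler characteristic of $X$ in the Temperley–Lieb algebra.

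*Duality.* To a morphism $f:q^jD\to1$, associate the functional on the degree $-n$ part of $C(q^jD)$ given by the coefficient of $v_-^{\otimes n}$ in $C(f)(\,\cdot\,)$. On basis elements, this pairing evaluates a union of dotted spheres, one for each circle of the closure of $D$. It is therefore a perfect pairing, and it is natural in $q^jD$. This gives:

**(Dual)** For a complex $X$, homomorphisms $\varphi:C^{0,-n}(X)\to\mathbb Z/N$ that vanish on boundaries correspond to chain maps $f:X\to1$ with coefficients in $\mathbb Z/N$. On a summand $1$ of $X^0$, the map $f$ is multiplication by $\varphi(v_-^{\otimes n})$.

### 5.3. Vanishing with a projector inserted

**Proposition 5.** *Let $p<n\le2p-2$, and let $R=[\beta]$ for a positive $n$-braid word $\beta$. Then the class of $v_-^{\otimes n}$ on the summand $R^0P_p^0=1$ is zero in $H^{0,-n}(RP_p)$.*

*Proof.* Suppose not. The group $C^{0,-n}(RP_p)/\text{boundaries}$ is finitely generated. So some homomorphism from it to some $\mathbb Z/N$ takes a value $\kappa\ne0$ on our class.

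Let $\pi:R\to R^0=1$ be the projection, which is a chain map. By (Dual), there is a chain map $f:RP_p\to1$ over $\mathbb Z/N$ with
$$f\circ(R\eta)=\kappa\,\pi. \tag{3}$$
Since $R$ is bounded, for large $r$ we also have
$$f\circ(RU_p^r)\circ(R\eta)=0. \tag{4}$$
Indeed, the source $t^{r(2-2p)}q^{-2pr}R$ then lies in negative homological degrees, while the target lies in degree zero.

Put $Q_<=Q_2\cdots Q_{p-1}$ and $Q_>=Q_{p+1}\cdots Q_n$. For a complex $X$ that is bounded above, let $G(X)$ be the homology of
$$\Phi(Q_<\,X\,Q_>)\otimes\mathbb Z/N.$$
This is functorial for chain maps over $\mathbb Z/N$.

*Step 1: $\kappa$ annihilates $G^i(P_p)$ for all $i\ll0$.*

First, $G(X)=0$ if no shift of the diagram $1$ occurs in $X$. In that case $Q_<XQ_>=YQ_n$, where $Y$ is bounded above and consists of shifted diagrams $D\ne1$. By (P1), each $DQ_n$ is contractible. So $\Phi(YQ_n)$ is the increasing union of the contractible complexes $\Phi(Y^{\ge-s}Q_n)$, and it is acyclic with any coefficients.

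It follows that $G$ takes all four maps in the commutative square
$$\begin{array}{ccc}R&\xrightarrow{R\eta}&RP_p\\ {\scriptstyle\pi}\downarrow&&\downarrow{\scriptstyle\pi P_p}\\ 1&\xrightarrow{\ \eta\ }&P_p\end{array}$$
to isomorphisms. Each of them is a termwise split injection or surjection whose cokernel or kernel contains no shift of $1$.

Use these isomorphisms to identify the four groups, and put $u=G(U_p)$. Since $(\pi P_p)\circ(RU_p)=U_p\circ(\pi P_p)$, the map $G(RU_p)$ is identified with $u$. By (3), $G(f)$ is multiplication by $\kappa$. So (4) says that $\kappa u^r=0$.

The cone of $Q_<U_pQ_>$ is $Q_2\cdots Q_n$, which is bounded up to homotopy by (P2). Hence
$$u:G^i(P_p)\to G^{i-2p+2}(P_p)$$
is an isomorphism for all $i\ll0$. Together with $\kappa u^r=0$, this proves Step 1.

*Step 2: $G^i(P_p)$ contains a copy of $\mathbb Z/N$ for arbitrarily negative $i$.*

Let $L=\Phi(Q_<P_pQ_>)$. This is a complex of finitely generated free abelian groups, bounded above, and of finite total rank in each degree $(j,D)$. Its Euler characteristic is
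$$\chi=JW_n\prod_{2\le k\le n,\ k\ne p}(1-q^{-2k}).$$

Suppose that the homology group $H^i(L)$ were finite for all $i\ll0$. Then the homology of $L$ would have finite total rank, so all coefficients of $\chi$ would be Laurent polynomials. Close the last $n-p+1$ strands of $\chi$ and take the coefficient of the identity diagram. The result,
$$\frac{[n+1]_q}{[p]_q}\prod_{2\le k\le n,\ k\ne p}(1-q^{-2k}),$$
would also be a Laurent polynomial.

But this function has a pole at $q=e^{\pi\sqrt{-1}/p}$. The denominator vanishes there. No other factor does, because $p<n+1<2p$, so that $p$ divides neither $n+1$ nor any $k$ in the product.

Hence $H^i(L)$ has a summand $\mathbb Z$ for arbitrarily negative $i$. By the universal coefficient theorem, $H^i(L)\otimes\mathbb Z/N$ embeds in $G^i(P_p)$. This proves Step 2.

The two steps give $\kappa=0$, a contradiction. $\square$

### 5.4. Finitely many twists

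**Lemma 6.** *Let $\beta$ have $n_+$ positive letters, and suppose $K(p-1)>n_+$. Let $T$ be a unital complex on the same $p$ consecutive strands as $\Delta_p$. Then $\eta$ induces an injection*
$$H^0([\beta\Delta_p^{-K}])\to H^0([\beta\Delta_p^{-K}]\,T).$$

*Proof.* The quotient $T/1$ consists of shifted diagrams $D\ne1$ in degrees at most $-1$, and $[\beta]$ lies in degrees at most $n_+$. By Lemma 3, the closure of $[\beta][\Delta_p^{-K}](T/1)$ has homology only in degrees at most
$$n_+-K(p-1)-1\le-2.$$
If $T$ is unbounded, apply this to its bounded truncations and take the union. In particular, the homology in degree $-1$ vanishes, and the long exact sequence gives the claim. $\square$

*Proof of Theorem B.* First let $\Delta_p$ involve the first $p$ strands. Let $\beta_+$ be $\beta$ with its negative letters deleted. The inclusions $1\to[\sigma_i^{-1}]$ give a chain map
$$[\beta_+]P_p\to[\beta\Delta_p^{-K}]P_p.$$
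It sends the class of Proposition 5 to $\eta_*\psi(\beta\Delta_p^{-K})$, which is therefore zero. Lemma 6 with $T=P_p$ gives $\psi(\beta\Delta_p^{-K})=0$.

A half twist on any other $p$ consecutive strands is conjugate to this one. Conjugating the whole braid therefore shows that $\psi(\beta\Delta_p^{-K-K'})=0$ for large $K'$. Lemma 6 with $T=[\Delta_p^{-K'}]$ now gives $\psi(\beta\Delta_p^{-K})=0$. $\square$

## 6. Consequences for the twist coefficient

We use the following properties of $\tau$ ([Mal]; see also [HL, §2]). It is invariant under conjugation, and $\tau(\Delta_n^2\beta)=\tau(\beta)+1$. If a word for $\beta$ contains $r$ letters $\sigma_i$ and $s$ letters $\sigma_i^{-1}$ for some $i$, then $-s\le\tau(\beta)\le r$.

*Theorem A implies [HL, Theorem 3].* Let $\beta\in B_3$ have $\tau(\beta)>1$. By Dehornoy's theorem [De], $\Delta_3^{-2}\beta$ has a word in which $\sigma_1$ and $\sigma_1^{-1}$ do not both occur. Its twist coefficient is positive, so $\sigma_1$ occurs. Thus $\beta$ is conjugate to $\Delta_3^2\sigma_1\gamma$, where $\gamma$ contains no $\sigma_1^{-1}$.

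Since $\sigma_1=\sigma_2^{-1}\Delta_3\sigma_2^{-1}$, the braid $\beta$ is conjugate to $\Delta_3^3(\sigma_2^{-1}\gamma\sigma_2^{-1})$. The word in parentheses has negative width at most 2, so Theorem A applies. $\square$

*Proof of Corollary C.* Part 1 follows from Theorem B and from Theorem A with $M=2n-3$.

For part 2, take
$$\Delta_n^{2m}\,\sigma_1\cdots\sigma_{n-1}\,\Delta_{n-1}^{-2k}.$$
Its permutation is an $n$-cycle. It has $\tau\ge m$ because $\sigma_{n-1}^{-1}$ does not occur. For $n\ge4$ we have $n-1>(n+1)/2$, so $\psi=0$ for large $k$ by Theorem B.

For part 3, $\Delta_4^2$ is the product of the commuting braids $\sigma_1\sigma_2\sigma_3^2\sigma_2\sigma_1$ and $(\sigma_2\sigma_3)^3=(\sigma_2\sigma_3\sigma_2)^2$. Hence
$$\Delta_4^{2m}(\sigma_2\sigma_3)^{-9m}=(\sigma_1\sigma_2\sigma_3^2\sigma_2\sigma_1)^m(\sigma_2\sigma_3\sigma_2)^{-4m}.$$
Apply Theorem B with $p=3$, $K=4m$ and $n_+=6m$, and then apply (Mon). $\square$

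## 7. Proof of Theorem D

Put $p=n-1$, $K=2k$ and $\beta=\Delta_n^{2m}\Delta_p^{-K}$. Since $\Delta_p$ does not involve $\sigma_{n-1}$, we have $\tau(\beta)=m$.

The braid $\beta$ is pure, so $\hat\beta$ has $n$ unknotted components. The self-linking number of any braid representative is the sum of those of its components, plus twice the sum of the pairwise linking numbers. By Bennequin's inequality [Be], each component contributes at most $-1$, and equality holds for $\beta$. So every representative has $sl\le sl(\beta)$. It therefore suffices to prove
$$H^{0,j}([\beta])=0\quad\text{for all } j\le-n.$$

Apply Lemma 2 a total of $2m$ times, starting from $1$. This builds $[\Delta_n^{2m}]$ from terms $s=z^iq^aD$ with $i\le mn(n-1)$. We show for each such term that $H^{0,j}(s[\Delta_p^{-K}])=0$ when $j\le-n$.

*Case 1: $D=1$.* Here $i=a=0$. The closure is that of the $p$-braid $\Delta_p^{-K}$ together with a split circle. By (Deg), $H^0$ lies in quantum degrees at least $p-3>-n$.

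*Case 2: $D\ne1,e_p$.* Then $D$ has a cup or a cap joining two adjacent points $b,b+1\le p$. So $D$ is, up to quantum shift, a summand of $e_bD$ or of $De_b$. By Lemma 3 and cyclic invariance of the closure, the homology lies in degrees at most
$$i-K(p-1)\le mn(n-1)-2mn(n-2)<0.$$

*Case 3: $D=e_p$.* At one of the $2m$ steps the number of cups rises from 0 to 1, contributing a power of $z$ between $1$ and $p$. Each later step contributes $z^pq$. Hence
$$0\le a<2m,\qquad 1\le i\le(a+1)p. \tag{5}$$

The closure of $e_p[\Delta_p^{-K}]$ is the $p$-strand closure of $[\Delta_p^{-K}]$. By Lemma 2, the complex $[\Delta_p^{-K}]$ is built from terms $z^{-i'}q^{-d}D'$ arising from sequences of cup numbers $0=J_0\le\dots\le J_K=J=c(D')$. They satisfy
$$d=\sum_{r<K}J_r,\qquad i'\ge\sum_{r<K}J_r(p-J_r)+J\ge d(p-J)+J.$$
Such a term contributes to homological degree zero only if $i'=i$. Then $i'\ge1$, which forces $J\ge1$.

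By (Circ), the contribution lies in quantum degrees at least $a-d-(p-J)$. If this number were at most $-n=-p-1$, then $d\ge a+1+J$, and so
$$i\ge(a+1+J)(p-J)+J=(a+1)p+J(p-J-a).$$
But $p-J\ge\lceil p/2\rceil\ge2m>a$, because $p\ge4m-1$. Thus $i>(a+1)p$, contradicting (5). $\square$
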